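# Maximum likelihood in panel data models with interactive effects: sharp conditions on $N$ and $T$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai and Li (2014) showed that the Gaussian quasi-maximum likelihood estimator of the slope in a common shock panel model is asymptotically normal and correctly centered when $N=o(T^2)$. We derive an expansion of this estimator that holds along every sequence $N,T\to\infty$ and needs only fourth moments. It contains an explicit incidental parameters bias, which is quadratic in the skewness of the errors and typically of order $T^{-4}$. As a consequence, the usual limit theorem holds when $N=O(T^5)$, and when $N=o(T^7)$ if the factors have a bounded sample fourth moment. Both conditions are best possible. For Gaussian errors no condition on $N$ and $T$ is needed. For general errors, a simple modification of the estimator has the same limiting distribution for all $N,T\to\infty$.

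## 1. Introduction

We consider the panel regression
$$
y_{it}=\alpha_i+x_{it}\beta+\lambda_i'f_t+e_{it},\qquad i=1,\dots,N,\quad t=1,\dots,T,
$$
in which the unobserved factors $f_t$ also drive the regressors $x_{it}$, and the error variances differ across $i$. Bai and Li [5] estimate $\beta$ by maximizing the joint Gaussian quasi-likelihood of $y_{it}$ and $x_{it}$. They show that the maximum likelihood estimator (MLE) satisfies $\hat\beta-\beta=O_p((NT)^{-1/2})+O_p(T^{-1})$, and that it has a centered normal limit if $\sqrt N/T\to0$. Many panels have far more units than periods. The loadings and variances are incidental parameters, and their number grows with $N$. It is therefore natural to ask whether the restriction on $N$ can be removed.

Other estimators for large panels carry restrictions of their own. The least squares estimator of [3] and [14] has a bias of order $N^{-1}$ under cross-sectional heteroskedasticity. The principal components augmented estimator of [9] is analyzed under $T/N\to0$ and $N/T^3\to0$. In [6], estimated loadings are added to the regression, and the condition for strong factors is $\max(N,T)=o(\min(N,T)^2)$. These papers allow more general errors than [5], but their estimators do not weight by the unit-specific variances. A transformed least squares estimator for short panels is proposed in [10]. Weak factors are the subject of [1] and [15], and the latter obtains the rate $(NT)^{-1/2}$ for homoskedastic normal errors without restricting $N$ and $T$. For the MLE, we know of no improvement on the condition $\sqrt N/T\to0$.

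This paper determines the exact condition. We expand $\hat\beta-\beta$ with no restriction on the relative size of $N$ and $T$ and identify its leading bias. Under the assumption on the factors made in [5], the limit theorem holds for $N=O(T^5)$. If the factors have a bounded sample fourth moment, it holds for $N=o(T^7)$. Neither range can be enlarged, so the unrestricted limit theorem is false for the MLE. We prove that it is true when the errors are Gaussian, and that it is true in general for a modified estimator.

The bias arises because each unit is weighted by a variance estimated from its own residuals. With skewed errors, the weights are correlated with the residuals. This effect is known for weighted least squares with weights estimated by replication [7]. Here it is much weaker, for two reasons. The intercepts absorb the part of the distortion that is constant over time, which leaves an error of order $T^{-2}$ in the estimated factors. This error then enters the equation for $\beta$ only through its square.

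We write $\|\cdot\|$, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_*$ for the Frobenius, operator and nuclear norms, and $C$ for a constant that may change from line to line. Limits are taken along an arbitrary sequence with $N\to\infty$ and $T\to\infty$, and "w.p.a.1" means with probability approaching one. For random $\epsilon$, the symbols $O_p(\epsilon)$ and $o_p(\epsilon)$ stand for $\epsilon O_p(1)$ and $\epsilon o_p(1)$.

Section 2 gives the model and the expansion of the MLE. Section 3 shows that the rate conditions are necessary, Section 4 presents the modified estimator, and Section 5 concludes. Proofs are in the appendices.

## 2. The common shock model

The model is the basic one of [5]:
$$
y_{it}=\alpha_i+x_{it}\beta+\lambda_i'f_t+e_{it},\qquad x_{it}'=\alpha_{ix}+\gamma_i'f_t+v_{it}. \tag{2.1}
$$
Here $x_{it}$ is $1\times K$, $f_t$ is $r\times1$ and $\gamma_i$ is $r\times K$, with $K$ and $r$ fixed and known. The intercepts and loadings are nonrandom. Put $q=K+1$, $\Gamma_i=(\lambda_i,\gamma_i)$ and $\varepsilon_{it}=(e_{it},v_{it}')'$, and let $\Sigma_i=\operatorname{diag}(\sigma_i^2,\Sigma_{ix})$ be the variance of $\varepsilon_{it}$. Write $\Gamma=(\Gamma_1,\dots,\Gamma_N)'$ and $\Sigma=\operatorname{diag}(\Sigma_1,\dots,\Sigma_N)$.

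### 2.1. Assumptions

**Assumption A.** The sequence $f_1,f_2,\dots$ is nonrandom, and $M_{ff}=T^{-1}\sum_{t\le T}(f_t-\bar f)(f_t-\bar f)'$ converges to a positive definite matrix.

**Assumption B.** The $e_{it}$ and $v_{it}$ are mutually independent with mean zero. The law of $\varepsilon_{it}$ does not depend on $t$, and $E\|\varepsilon_{it}\|^4\le C$.

**Assumption C.** We have $\|\Gamma_i\|\le C$, and the eigenvalues of every $\Sigma_i$ lie in $[c_0^{-1},c_0]$. For large $N$, the eigenvalues of $Q=N^{-1}\Gamma'\Sigma^{-1}\Gamma$ are at least $C^{-1}$.

**Assumption D.** Each $\Sigma_i$ is estimated over the block-diagonal matrices with eigenvalues in $[c^{-1},c]$, where $c>c_0$ is fixed.

Some results also use the following condition, which is the nonrandom form of the moment bound in Remark 2.1 of [5].

**Assumption A′.** $T^{-1}\sum_{t\le T}\|f_t\|^4=O(1)$.

**Remark 2.1.** Assumptions A–D correspond to those of [5], except that the errors are there described as uncorrelated over $i$. Some strengthening of this wording is needed for the conclusions of [5] as well. To see this, take $K=1$ and let $N=T$ be a power of two. Let each of $(e_{it})_{i\le N}$ and $(v_{it})_{i\le N}$ be an independent, randomly signed, uniformly chosen row of a Hadamard matrix. These errors are bounded and uncorrelated. However, the leading term $(NT)^{-1/2}\sum_{i,t}v_{it}e_{it}$ is integer valued, so it has no normal limit.

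### 2.2. Normalization and leverage

For each $T$ we absorb $\bar f$ into the intercepts and $M_{ff}^{1/2}$ into the loadings. We may thus take $\bar f=0$ and $M_{ff}=I_r$, at the cost of changing the constant $C$. No rotation needs to be fixed. Define
$$
U=T^{-1/2}(f_1,\dots,f_T)',\qquad J=I_T-T^{-1}1_T1_T',\qquad M=J-UU'.
$$
Let $p_t=(UU')_{tt}$ be the leverage of period $t$, and put
$$
p=(p_1,\dots,p_T)',\qquad \tau=\|p\|^2,\qquad a=Mp .
$$
Since $\sum_tp_t=r$, we have $r^2/T\le\tau\le r$ and
$$
\|a\|^2=\tau-r^2/T-\|U'p\|^2. \tag{2.2}
$$

Assumption A′ gives $\tau=O(T^{-1})$. Assumption A alone gives $\tau\to0$. Indeed, let $\bar f_t$ be the mean of the first $t$ original factors. The increment of $tM_{ff}$ at time $t$ is $(1-t^{-1})(f_t-\bar f_{t-1})(f_t-\bar f_{t-1})'$, and it is $o(t)$. Hence $\bar f_t-\bar f_{t-1}=o(t^{-1/2})$, so $\bar f_t$ and $f_t$ are $o(t^{1/2})$. Therefore $\tau\le r\max_tp_t\to0$.

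### 2.3. Estimation

Let $y_i$ ($T\times1$) and $X_i$ ($T\times K$) hold the data of unit $i$, and put
$$
W_i(b)=T^{-1/2}J(y_i-X_ib,\ X_i),\qquad W(b)=(W_1(b),\dots,W_N(b)).
$$
The MLE $(\hat\beta,\hat\Gamma,\hat\Sigma)$ is any global minimizer of
$$
\ell(b,\Gamma^*,\Sigma^*)=\ln|\Gamma^*\Gamma^{*\prime}+\Sigma^*|+\operatorname{tr}\big[W(b)(\Gamma^*\Gamma^{*\prime}+\Sigma^*)^{-1}W(b)'\big], \tag{2.3}
$$
which is $-2N$ times the objective function of [5]. The matrix $\Sigma^*$ is restricted as in Assumption D, while $b$ and $\Gamma^*$ are unrestricted. In [5] they are confined to a bounded set for technical reasons. When $N=o(T^2)$, a sufficiently large bound is inactive w.p.a.1 (Remark B.1), so the two definitions agree in that range.

We concentrate out $\Gamma^*$ in the classical way [12] and then exchange the roles of units and periods. Let $\mathcal R_n$ be the set of symmetric $n\times n$ matrices $R$ with $0<R\le I$ and $\operatorname{rank}(I-R)\le r$. As $\Gamma^*$ varies, $\Sigma^{*1/2}(\Gamma^*\Gamma^{*\prime}+\Sigma^*)^{-1}\Sigma^{*1/2}$ ranges over $\mathcal R_{Nq}$. By von Neumann's trace inequality,
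$$
\min_{\Gamma^*}\ell=\ln|\Sigma^*|+\sum_{j\le r}\min_{0<s\le1}(s\omega_j-\ln s)+\sum_{j>r}\omega_j, \tag{2.4}
$$
where $\omega_1\ge\omega_2\ge\cdots$ are the eigenvalues of $W(b)\Sigma^{*-1}W(b)'$. By the same inequality, (2.4) is also the minimum over $R\in\mathcal R_T$ of
$$
\sum_{i=1}^N\Big\{\ln|\Sigma_i^*|+\operatorname{tr}\big[\Sigma_i^{*-1}W_i(b)'RW_i(b)\big]\Big\}-\ln|R|. \tag{2.5}
$$

At $(\hat\beta,\hat\Sigma)$, let $\hat U$ contain the $r$ leading orthonormal eigenvectors, and put
$$
\hat M=J-\hat U\hat U',\qquad \hat R=\hat M+\hat U\operatorname{diag}\big(1/\max(\omega_j,1)\big)\hat U'.
$$
Then $(\hat\beta,\hat\Sigma,\hat R+I-J)$ minimizes (2.5) jointly. The term $I-J$ plays no role, because $JW_i(b)=W_i(b)$.

Let $\psi(s)=1/\min\{c,\max\{c^{-1},s\}\}$, applied to symmetric matrices through their eigenvalues. Partition a $q\times q$ matrix $S$ into blocks $S_{ee},S_{ex},S_{xe},S_{xx}$. For symmetric $S$, put $\Psi(S)=\operatorname{diag}(\psi(S_{ee}),\psi(S_{xx}))$. Minimizing (2.5) in $\Sigma_i^*$ and in $b$ gives
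$$
\hat\Sigma_i^{-1}=\Psi\big(W_i(\hat\beta)'\hat RW_i(\hat\beta)\big),\qquad \sum_{i=1}^N\hat\sigma_i^{-2}X_i'\hat R(y_i-X_i\hat\beta)=0. \tag{2.6}
$$
These conditions remain valid when the bounds in Assumption D are active for some units, as they may be when $N$ is large.

### 2.4. Asymptotic properties of the MLE

Define
$$
\Omega=\frac1N\sum_{i=1}^N\sigma_i^{-2}\Sigma_{ix},\qquad \mathcal S=\frac1{NT}\sum_{i=1}^N\sum_{t=1}^T\sigma_i^{-2}v_{it}e_{it}.
$$
The skewness of the errors enters through $\kappa_i=(\kappa_{ie},\kappa_{ix}')'$, where
$$
\kappa_{ie}=\sigma_i^{-4}E(e_{it}^3),\qquad \kappa_{ix}=\Sigma_{ix}^{-1}E\big[(v_{it}'\Sigma_{ix}^{-1}v_{it})v_{it}\big].
$$
Put
$$
d=Q^{-1}\frac1N\sum_{i=1}^N\Gamma_i\kappa_i,\qquad \delta=\frac1N\sum_{i=1}^N\gamma_i'd\,\big(\sigma_i^{-2}\lambda_i'd-\kappa_{ie}\big).
$$
Both $d$ and $\delta$ are bounded.

**Theorem 2.1 (Asymptotic representation).** *Under Assumptions A–D, the MLE exists w.p.a.1. As $N,T\to\infty$ in any manner,*
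$$
\hat\beta-\beta=\Omega^{-1}\mathcal S+\frac{\|a\|^2}{T^3}\,\Omega^{-1}\delta+o_p\Big(\frac1{\sqrt{NT}}\Big)+o_p\Big(\frac{\tau}{T^3}\Big). \tag{2.7}
$$
*If the errors are Gaussian, then $\hat\beta-\beta=\Omega^{-1}\mathcal S+o_p((NT)^{-1/2})$. In all cases, $\hat\Omega=N^{-1}\sum_i\hat\sigma_i^{-2}\hat\Sigma_{ix}$ satisfies $\hat\Omega-\Omega=o_p(1)$.*

**Remark 2.2.** The term $O_p(T^{-1})$ in the convergence rate of [5] is thus replaced by $o_p(T^{-3})$, and by $O_p(T^{-4})$ under Assumption A′.

By Lyapunov's theorem, $\sqrt{NT}\,\Omega^{-1/2}\mathcal S\xrightarrow{d}N(0,I_K)$. Since $\sqrt{NT}\,\tau T^{-3}=(N\tau^2/T^5)^{1/2}$, we obtain the following result.

**Corollary 2.1 (Limiting distribution).** *Under Assumptions A–D,*
$$
\sqrt{NT}\,\Omega^{1/2}(\hat\beta-\beta)\xrightarrow{d}N(0,I_K) \tag{2.8}
$$
*in each of the following cases:*

1. $N=O(T^5)$;
2. *$N=o(T^7)$ and Assumption A′ holds;*
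3. *the errors are Gaussian, and $N,T\to\infty$ arbitrarily.*

*The same is true with $\hat\Omega$ in place of $\Omega$.*

**Remark 2.3.** The proof shows that $\hat U$ spans the same space as $U+Z$, where
$$
Z=T^{-3/2}a\,d'+O_p(N^{-1/2})+o_p(\tau^{1/2}T^{-3/2}).
$$
The vector $a$ is the residual from regressing the leverages on a constant and the factors. Skewness therefore pulls the estimated factors toward a quadratic function of the true ones. The bias in (2.7) is the second-order effect of this displacement.

## 3. Necessity of the rate conditions

Take $r=K=1$ and $\lambda_i=\gamma_i=1$ before normalization. Let $v_{it}$ be standard normal, and let $e_{it}+1$ be standard exponential. Then $\Sigma_i=I_2$, $\kappa_i=(2,0)'$ and $\Omega=1$. After normalization $\lambda_i'd=\gamma_i'd=1$, so $\delta=-1$ for every factor sequence.

**Theorem 3.1 (Sharpness).** *Consider this model along a sequence $N=N_T\to\infty$.*

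*(a) Let $f_t$ cycle through $-1,0,1$. If $N/T^7\to L\in[0,\infty)$, then*
$$
\sqrt{NT}(\hat\beta-\beta)\xrightarrow{d}N\big(-\tfrac12\sqrt L,\ 1\big).
$$
*If $N/T^7\to\infty$, then $T^4(\hat\beta-\beta)\xrightarrow{p}-\tfrac12$.*

*(b) If $N/T^5$ is unbounded, there is a factor sequence satisfying Assumption A such that $\sqrt{NT}(\hat\beta-\beta)\xrightarrow{p}-\infty$ along a subsequence.*

Together with Corollary 2.1, this gives an exact answer. The limit (2.8) holds for every model satisfying Assumptions A–D if and only if $N=O(T^5)$. It holds for every model that also satisfies Assumption A′ if and only if $N=o(T^7)$.

**Remark 3.1.** In the model of part (a), the MLE is inconsistent as $N\to\infty$ for every sufficiently large fixed $T$. Otherwise, along infinitely many $T$, we could choose $N_T\ge T^8$ so large that $T^4(\hat\beta-\beta)\xrightarrow{p}0$, contradicting the theorem.

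## 4. Estimation without rate conditions

The bias comes from using the estimated weights to extract the factors. When $N$ is much larger than $T$, the weights are not needed for that purpose. This suggests the following procedure.

1. Let $\check U$ contain the $r$ leading eigenvectors of $W(0)W(0)'$, and put $\check M=J-\check U\check U'$.
2. Compute $\check\beta_0=(\sum_iX_i'\check MX_i)^{-1}\sum_iX_i'\check My_i$ and $\check w_i=\psi\big(T^{-1}\|\check M(y_i-X_i\check\beta_0)\|^2\big)$.
3. Compute $\check\beta=(\sum_i\check w_iX_i'\check MX_i)^{-1}\sum_i\check w_iX_i'\check My_i$.

The estimator $\check\beta_0$ is a factor-augmented estimator of the kind studied in [9]. The first step relies on the known fact that principal components need no long time series when the errors are serially uncorrelated and homoskedastic over time [2, 8]. Define
$$
\tilde\beta=\hat\beta\quad\text{if }N\le T^2,\qquad \tilde\beta=\check\beta\quad\text{if }N>T^2 .
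$$

**Theorem 4.1 (Limiting distribution for all $N$ and $T$).** *Under Assumptions A–D, if $T/N\to0$, then $\check\beta-\beta=\Omega^{-1}\mathcal S+o_p((NT)^{-1/2})$. Consequently, as $N,T\to\infty$ in any manner,*
$$
\tilde\beta-\beta=\Omega^{-1}\mathcal S+o_p\big((NT)^{-1/2}\big),\qquad \sqrt{NT}\,\hat\Omega^{1/2}(\tilde\beta-\beta)\xrightarrow{d}N(0,I_K).
$$

**Remark 4.1.** The estimators $\hat\beta$ and $\check\beta$ are asymptotically equivalent whenever $T=o(N)$ and $N=O(T^5)$. The switching point $T^2$ may be replaced by any other in this range.

## 5. Conclusion

The MLE of the common shock model has an incidental parameters bias, but the bias is very small. It is typically of order $T^{-4}$, and it affects inference only when $N$ is of order $T^7$ or larger. Extracting the factors without weights in wide panels removes every restriction on $N$ and $T$ and leaves the limiting variance unchanged. The analysis uses strong factors and errors that are i.i.d. over time. It does not cover the models of [5] with zero restrictions or observed loadings.

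## Appendix A. Notation and lemmas

Besides the inequalities of Weyl, Davis–Kahan and Rosenthal, we use two published results.

* **Latała [11].** If a matrix $X$ has independent mean-zero entries, then
$$
E\|X\|_{\rm op}\le C\Big[\max_i\Big(\sum_jEX_{ij}^2\Big)^{1/2}+\max_j\Big(\sum_iEX_{ij}^2\Big)^{1/2}+\Big(\sum_{i,j}EX_{ij}^4\Big)^{1/4}\Big].
$$
* **Contraction [13, Theorem 4.12].** Let $s_i$ be independent random signs, and let the $\varphi_i$ be $L$-Lipschitz with $\varphi_i(0)=0$. For any bounded set of vectors $(t_i)$,
$$
E\sup\Big|\sum_is_i\varphi_i(t_i)\Big|\le2L\,E\sup\Big|\sum_is_it_i\Big|.
$$

Let $\varepsilon_i$ be the $T\times q$ matrix with rows $\varepsilon_{it}'$. Then $W_i:=W_i(\beta)=U\bar\Gamma_i+\eta_i$, where
$$
\bar\Gamma_i=\Gamma_i+T^{-1/2}U'\varepsilon_i,\qquad \eta_i=T^{-1/2}M\varepsilon_i .
$$
Split off first columns by writing $W_i=(u_i,W_{ix})$, $\bar\Gamma_i=(\bar\lambda_i,\bar\gamma_i)$ and $\eta_i=(\xi_i,\nu_i)$. A further subscript $k$ denotes the $k$th column or coordinate. With $\eta=(\eta_1,\dots,\eta_N)$ and $\bar\Gamma=(\bar\Gamma_1,\dots,\bar\Gamma_N)'$, we have
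$$
W:=W(\beta)=U\bar\Gamma'+\eta,\qquad W'W=\bar\Gamma\bar\Gamma'+\eta'\eta .
$$
Also,
$$
W_i(\beta+h)=W_iA(h),\qquad A(h)=\begin{pmatrix}1&0\\-h&I_K\end{pmatrix}.
$$

Put $\chi_i=1+T^{-1/2}\|\varepsilon_i\|$, so that $\|W_i\|\le C\chi_i$. Since $I-M$ is a projection of rank $r+1$, Assumption B gives
$$
E\chi_i^4\le C,\qquad E\|\bar\Gamma_i-\Gamma_i\|^4\le CT^{-2},\qquad E\|\eta_i'\eta_i-\Sigma_i\|^2\le CT^{-1}. \tag{A.1}
$$
Let $\theta=(N^{-1}+T^{-1})^{1/2}$. Latała's inequality, applied to each of the $q$ coordinates of the errors, gives $\|\eta\|_{\rm op}=O_p(\sqrt N\theta)$. Hence, for arbitrary random matrices $H_i$,
$$
\Big\|\frac1N\sum_i\eta_iH_i\Big\|=O_p(\theta)\Big(\frac1N\sum_i\|H_i\|^2\Big)^{1/2}. \tag{A.2}
$$

**Lemma A.1.** *We have $\|\Psi(S)-\Psi(S_0)\|\le C\|S-S_0\|$ for symmetric $q\times q$ matrices, and $\|\Psi(Y'Y)-\Psi(Y_0'Y_0)\|\le C\|Y-Y_0\|$ for $T\times q$ matrices.*

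*Proof.* Let $\varphi$ be $L$-Lipschitz. Let $x$ and $x_0$ be eigenvectors of symmetric matrices $S$ and $S_0$, with eigenvalues $s$ and $s_0$. Then
$$
|x'(\varphi(S)-\varphi(S_0))x_0|=|\varphi(s)-\varphi(s_0)|\,|x'x_0|\le L|x'(S-S_0)x_0|.
$$
Summing squares over two orthonormal eigenbases gives $\|\varphi(S)-\varphi(S_0)\|\le L\|S-S_0\|$. The first claim follows with $\varphi=\psi$. For the second, take $\varphi(s)=\psi(s^2)$ and the matrix $\begin{pmatrix}0&Y\\Y'&0\end{pmatrix}$, whose image has lower right block $\psi(Y'Y)$. Apply this separately to the first column of $Y$ and to the remaining columns. $\square$

Define the infeasible weights $\tilde B_i=\Psi(\eta_i'\eta_i)$ and $\tilde w_i=\psi(\|\xi_i\|^2)$. They are bounded and independent over $i$, and $E\|\tilde B_i-\Sigma_i^{-1}\|^2\le C/T$. For symmetric $H$ and $\|h\|\le1$, Lemma A.1 and $MW_i=\eta_i$ give
$$
\big\|\Psi\big(A(h)'W_i'H^2W_iA(h)\big)-\tilde B_i\big\|\le C\chi_i\big(\|H-M\|+\|h\|\big). \tag{A.3}
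$$

Let $\zeta_i=\nu_i'\xi_i$. Given the array $e=(e_{jt})$, the $\zeta_i$ are independent with mean zero, and $E(\|\zeta_i\|^2\mid e)\le C\|\xi_i\|^2/T$. It follows that
$$
\frac1N\sum_i\chi_i\|\zeta_i\|=O_p(T^{-1/2}),\qquad \frac1N\sum_i\tilde w_i\zeta_i=\mathcal S+o_p\big((NT)^{-1/2}\big). \tag{A.4}
$$
For the second statement, note that the difference is an average of independent mean-zero terms. Their variances are $o(T^{-1})$, because
$$
E\|(\tilde w_i-\sigma_i^{-2})\zeta_i\|^2\le CT^{-3/2},\qquad E\Big\|\zeta_i-T^{-1}\sum_tv_{it}e_{it}\Big\|^2\le CT^{-2}.
$$

From now on,
$$
\mu=\tau^{1/2}T^{-3/2}\ \text{ in general},\qquad \mu=0\ \text{ when proving the Gaussian statement}.
$$
The next lemma is the source of the bias.

**Lemma A.2.** *Uniformly in $i$,*
$$
E(\eta_i\tilde B_i)=T^{-3/2}a\kappa_i'+o(\mu),\qquad E\big[\eta_i\tilde B_i(\bar\Gamma_i-\Gamma_i)'\big]=o(\mu).
$$
*For Gaussian errors both expectations are zero.*

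*Proof.* For Gaussian errors, $\eta_i$ is symmetric and independent of $\bar\Gamma_i$, and $\eta_i\tilde B_i$ is an odd function of $\eta_i$. This proves the last claim.

For the general case, drop the index $i$, so that $\Sigma$ denotes $\Sigma_i$ in this proof. Fix a unit vector $z$ with $Mz=z$, and put
$$
x=\varepsilon'z,\qquad g=\varepsilon'U,\qquad S=\varepsilon'J\varepsilon/T .
$$
Then $\eta'\eta=S-gg'/T$ and $E\|x\|^4+E\|g\|^4\le C$. Since $\tau\ge r^2/T$ and $|z'a|\le\tau^{1/2}$, it is enough to show, uniformly in $i$ and $z$, that
$$
E[x'\Psi(S-gg'/T)]=T^{-1}(z'a)\{\kappa'+o(1)\}+o(T^{-3/2}), \tag{A.5}
$$
$$
E[x'\Psi(S-gg'/T)g]=o(T^{-1}). \tag{A.6}
$$

*Step 1: permutation moments.* Let $\mathcal G$ be the $\sigma$-field generated by the unordered rows of $\varepsilon$. The matrix $S$ is $\mathcal G$-measurable. Given $\mathcal G$, the rows are in uniformly random order.

Let $\varepsilon^j$ be the $j$th column of $\varepsilon$, and let $\hat m_{jkl}$ be the sample third central moment of columns $j,k,l$. For vectors $z,u,w$ orthogonal to $1_T$,
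$$
E(z'\varepsilon^j\mid\mathcal G)=0,\qquad E(z'\varepsilon^j\,u'\varepsilon^k\mid\mathcal G)=\frac{T}{T-1}(z'u)S_{jk},
$$
$$
E(z'\varepsilon^j\,u'\varepsilon^k\,w'\varepsilon^l\mid\mathcal G)=\frac{T^2}{(T-1)(T-2)}\,\hat m_{jkl}\sum_tz_tu_tw_t .
$$
To check the last identity, center the columns. A product of three entries then has conditional mean $\hat m_{jkl}$, $-\hat m_{jkl}/(T-1)$ or $2\hat m_{jkl}/\{(T-1)(T-2)\}$, according as it involves one, two or three distinct periods. The corresponding coefficients sum to $1$, $-3$ and $2$ times $\sum_tz_tu_tw_t$. The second identity is checked in the same way.

Since $z'U=0$ and $z'p=z'a$, we obtain
$$
E[x'\Psi(S)]=0,\qquad E[x'\Psi(S)g]=0, \tag{A.7}
$$
$$
E[x_j(gg')_{kl}\mid\mathcal G]=\frac{T^2}{(T-1)(T-2)}(z'a)\,\hat m_{jkl}. \tag{A.8}
$$

*Step 2: uniform integrability.* Write $g=g_1+g_2$, where $g_1$ collects the periods with $\|\varepsilon_t\|\le\tau^{-1/4}$. Because $U'1_T=0$, both parts can be written as sums of independent centered terms. Rosenthal's inequality gives
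$$
E\|g_1\|^8\le C\Big(1+\tau^{-1}\sum_tp_t^4\Big)\le C,\qquad E\|g_2\|^4\le C\Big\{\big(E\|\varepsilon_t\|^21\{\|\varepsilon_t\|>\tau^{-1/4}\}\big)^2+\tau\Big\}\le C\tau .
$$
Hence $E(\|g\|^4Y)\le C\{(EY)^{1/2}+\tau\}$ whenever $0\le Y\le1$. Recall that $\tau\to0$. By Hölder's inequality,
$$
EY\to0\quad\text{implies}\quad E(\|g\|^4Y)\to0\ \text{ and }\ E(\|x\|\,\|g\|^3Y)\to0. \tag{A.9}
$$

*Step 3: expansion of $\Psi$.* Choose $\epsilon_0>0$, depending only on $c$ and $c_0$, such that $\psi$ truncates no eigenvalue within distance $2\epsilon_0$ of $\Sigma$. Let $\mathcal O=\{\|S-\Sigma\|\le\epsilon_0\}$. Since $E\|S-\Sigma\|^2\le C/T$, both $P(\mathcal O^c)$ and $E(1_{\mathcal O^c}\operatorname{tr}S)$ are $O(T^{-1})$.

Let $\operatorname{Dg}$ keep only the two diagonal blocks of a matrix, and put $\mathcal D_S(H)=\Psi(S)\operatorname{Dg}(H)\Psi(S)$. We use Taylor's formula on $\mathcal O\cap\{\|g\|^2\le\epsilon_0T\}$ and Lemma A.1 elsewhere. This gives
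$$
\Psi(S-gg'/T)=\Psi(S)+T^{-1}1_{\mathcal O}\mathcal D_S(gg')+T^{-1}\mathcal E,\qquad \|\mathcal E\|\le C\|g\|^2\big\{1_{\mathcal O^c}+\min(1,\|g\|^2/T)\big\}.
$$

*Step 4: proof of (A.5).* By Step 1, $E(\|x\|^21_{\mathcal O^c})\le CE(1_{\mathcal O^c}\operatorname{tr}S)\le C/T$. The Cauchy–Schwarz inequality and (A.9) then give $E(\|x\|\|g\|^21_{\mathcal O^c})=o(T^{-1/2})$. Moreover, by (A.9),
$$
E\big[\|x\|\|g\|^2\min(1,\|g\|^2/T)\big]\le T^{-1/2}E\big[\|x\|\|g\|^3\min(1,T^{-1/2}\|g\|)\big]=o(T^{-1/2}).
$$
Thus $E(x'\mathcal E)=o(T^{-1/2})$.

The bound on fourth moments implies that $\hat m_{jkl}$ converges in $L^1$ to the population third moment, uniformly in $i$. Also, $1_{\mathcal O}\Psi(S)$ is bounded and differs from $\Sigma^{-1}$ by $o_p(1)$. Hence (A.8) gives
$$
E[1_{\mathcal O}x'\mathcal D_S(gg')]=(z'a)\big\{E[\varepsilon_t'\Sigma^{-1}\operatorname{Dg}(\varepsilon_t\varepsilon_t')]\Sigma^{-1}+o(1)\big\}=(z'a)\{\kappa'+o(1)\}.
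$$
With (A.7), this proves (A.5).

*Step 5: proof of (A.6).* By (A.7), Step 3 and (A.9),
$$
T\,E[x'\Psi(S-gg'/T)g]=E[x'\mathcal D_\Sigma(gg')g]+o(1).
$$
The expectation on the right is a bounded linear combination of moments involving one entry of $x$ and three entries of $g$. Since $x$ and $g$ are uncorrelated, each such moment equals a fourth cumulant. That cumulant is at most $C\sum_t|z_t|p_t^{3/2}\le C\tau^{3/4}\to0$ in absolute value. $\square$

For weights $w=(w_i)$ and a $T\times r$ matrix $Z$, define
$$
G_1(w)=\frac1N\sum_iw_i\zeta_i,\qquad G_2(w,Z)=\frac1N\sum_iw_i\big(\bar\gamma_i'Z'Z\bar\lambda_i-\bar\gamma_i'Z'\xi_i-\nu_i'Z\bar\lambda_i\big).
$$

**Lemma A.3.** *Let $B_1,\dots,B_N$ be random symmetric matrices whose eigenvalues lie, w.p.a.1, in a fixed compact subset of $(0,\infty)$. Put*
$$
\bar Q=\frac1N\sum_i\bar\Gamma_iB_i\bar\Gamma_i',\qquad \Phi=\frac1N\sum_i\eta_iB_i\bar\Gamma_i'.
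$$
*Let $P^\circ$ be the projection on the $r$ leading eigenvectors of $\sum_iW_iB_iW_i'$, and let $M^\circ=J-P^\circ$.*

*(a) W.p.a.1, the $r$ leading eigenvalues lie between $N/C$ and $CN$, and $P^\circ$ is the projection on the columns of $U+Z$, where $MZ=Z$. Moreover,*
$$
Z=\Phi\bar Q^{-1}+o_p(\|\Phi\|)=O_p(\theta),\qquad \|M^\circ-M\|\le C\|Z\|.
$$

*(b) For any random $w_i\in[0,c]$, we have $G_2(w,Z)=O_p(\theta\|Z\|)$ and*
$$
\frac1N\sum_iw_iW_{ix}'M^\circ u_i=G_1(w)+G_2(w,Z)+o_p(\|Z\|^2).
$$

*Proof.* By (A.1) and Assumption C, the eigenvalues of $\bar Q$ lie in $[C^{-1},C]$ w.p.a.1. We have
$$
\frac1N\sum_iW_iB_iW_i'=U\bar QU'+\Phi U'+U\Phi'+E_0,\qquad E_0=\frac1N\sum_i\eta_iB_i\eta_i',
$$
where $\|\Phi\|=O_p(\theta)$ and $\|E_0\|_{\rm op}=O_p(\theta^2)$. The Weyl and Davis–Kahan inequalities give the claim about the eigenvalues and show that $P^\circ-UU'=o_p(1)$. Hence the range of $P^\circ$ is spanned by $U+Z$ for some $Z=MZ=o_p(1)$.

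This range is invariant under the displayed matrix. Projecting the invariance equation on $U$ and on $M$ gives
$$
\Phi+E_0Z=Z(\bar Q+\Phi'Z).
$$
Thus $Z=\Phi\bar Q^{-1}+o_p(\|Z\|)$. The rest of (a) follows from $P^\circ=(U+Z)(I+Z'Z)^{-1}(U+Z)'$.

The same formula gives
$$
\begin{aligned}
W_i'M^\circ W_i&=\bar\Gamma_i'\bar\Gamma_i+\eta_i'\eta_i-(\bar\Gamma_i+Z'\eta_i)'(I+Z'Z)^{-1}(\bar\Gamma_i+Z'\eta_i)\\
&=\eta_i'\eta_i+\bar\Gamma_i'Z'Z\bar\Gamma_i-\bar\Gamma_i'Z'\eta_i-\eta_i'Z\bar\Gamma_i+O\big(\|Z\|^3\chi_i^2+\|Z'\eta_i\|^2\big).
\end{aligned}
$$
Take the $xe$ block and use $N^{-1}\sum_i\|Z'\eta_i\|^2=O_p(\theta^2\|Z\|^2)$. The bound on $G_2$ follows from (A.2). $\square$

The next lemma controls the estimated weights. The Cauchy–Schwarz inequality is too crude for part (a), so we use the independence of the $v_{it}$ and the $e_{it}$.

**Lemma A.4.** *Let $\varrho\to0$ be nonrandom. Let $H$ (symmetric) and $h$ be arbitrary functions of the data with $\|H-M\|+\|h\|=O_p(\varrho)$. Put $w_i=\psi(\|H(u_i-W_{ix}h)\|^2)$ and $m_i=E(\tilde w_i\xi_i)$. Then:*

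*(a)* $\ G_1(w)=\mathcal S+o_p((NT)^{-1/2})+O_p\big(T^{-1/2}(\varrho^3+\|h\|)\big)$.

*(b) For each $k\le K$,*
$$
\begin{aligned}
\frac1N\sum_iw_i\bar\lambda_i\bar\gamma_{ik}'&=\frac1N\sum_i\sigma_i^{-2}\lambda_i\gamma_{ik}'+o_p(1),\\
\frac1N\sum_iw_i\xi_i\bar\gamma_{ik}'&=\frac1N\sum_im_i\gamma_{ik}'+O_p(N^{-1/2}+\theta\varrho),\\
\frac1N\sum_iw_i\nu_{ik}\bar\lambda_i'&=O_p(N^{-1/2}+\theta\varrho).
\end{aligned}
$$

*(c)* $\ N^{-1}\sum_iw_iW_{ix}'H^2W_{ix}=\Omega+o_p(1)$.

*Proof.* By (A.3), $|w_i-\tilde w_i|\le\chi_iO_p(\varrho)$ uniformly in $i$. Together with (A.1), this gives (c) and the first line of (b).

In the other two lines of (b), replacing $w_i$ by $\tilde w_i$ costs $O_p(\theta\varrho)$, by (A.2). The resulting summands are independent and have bounded second moments. Their means are $m_i\gamma_{ik}'$ and $0$, because the $v_{it}$ are independent of the $e_{it}$. This proves (b).

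For (a), setting $h=0$ in the weights costs $O_p(T^{-1/2}\|h\|)$, by Lemma A.1 and (A.4). By (A.4) again, it suffices to prove, for nonrandom $0<\rho\le1$ and each $k$, that
$$
E\sup_{\|H-M\|\le\rho}\Big|\frac1N\sum_i\big\{\psi(\|Hu_i\|^2)-\psi(\|\xi_i\|^2)\big\}\zeta_{ik}\Big|\le C\Big(\frac{\rho}{\sqrt{NT}}+\frac{\rho^3}{\sqrt T}\Big), \tag{A.10}
$$
and to apply this with $\rho$ a large multiple of $\varrho$. The vectors $u_i$ and $\xi_i=Mu_i$ depend only on $e$. We divide the units into three groups.

The units with $\rho\|u_i\|>1$ contribute at most
$$
CT^{-1/2}\max_iE\big(\|u_i\|1\{\rho\|u_i\|>1\}\big)\le C\rho^3T^{-1/2}.
$$
The units with $\rho\|u_i\|\le1$ and $\|\xi_i\|>\sqrt c+1$ contribute nothing, since both arguments of $\psi$ exceed $c$.

Let $\mathcal I$ be the set of remaining units. It is determined by $e$, and $E(\zeta_{ik}^2\mid e)\le C/T$ for $i\in\mathcal I$. Condition on $e$ and symmetrize with random signs $s_i$. The $i$th summand equals $\varphi_i(\zeta_{ik}u_i'(H^2-M)u_i)$, where
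$$
\varphi_i(t)=\zeta_{ik}\big\{\psi(\|\xi_i\|^2+t/\zeta_{ik})-\psi(\|\xi_i\|^2)\big\},
$$
and $\varphi_i=0$ if $\zeta_{ik}=0$. The function $\varphi_i$ is $c^2$-Lipschitz and vanishes at zero. Since $\|H^2-M\|\le3\rho$, the contraction inequality bounds the contribution of $\mathcal I$ by
$$
\frac{C\rho}N\,E\Big\|\sum_{i\in\mathcal I}s_i\zeta_{ik}u_iu_i'\Big\|\le\frac{C\rho}N\Big(\frac1T\sum_iE\|u_i\|^4\Big)^{1/2}\le\frac{C\rho}{\sqrt{NT}} .
$$
This proves (A.10). $\square$

## Appendix B. Proof of Theorem 2.1

**Step 1: existence and consistency.** Fix $h\in\mathbb R^K$ and an admissible $\Sigma^*$. Put $B_i=A(h)\Sigma_i^{*-1}A(h)'$ and $B=\operatorname{diag}(B_i)$, so that $\|B\|_{\rm op}\le C(1+\|h\|^2)$. At $b=\beta+h$, the nonzero $\omega_j$ in (2.4) are those of $B^{1/2}W'WB^{1/2}$, which dominates $B^{1/2}\eta'\eta B^{1/2}$. Hence
$$
\min_{\Gamma^*}\ell\ge\ln|\Sigma^*|+\sum_i\operatorname{tr}(B_i\eta_i'\eta_i)-r\|B\|_{\rm op}\|\eta\|_{\rm op}^2 .
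$$
Because $\Sigma_i$ and $\Sigma_i^*$ are block diagonal,
$$
\ln|\Sigma_i^*|+\operatorname{tr}(B_i\Sigma_i)=\ln|\Sigma_i^*|+\operatorname{tr}(\Sigma_i^{*-1}\Sigma_i)+\frac{h'\Sigma_{ix}h}{\sigma_i^{*2}}\ge\ln|\Sigma_i|+q+\frac{\|h\|^2}{cc_0}.
$$
By (A.1), uniformly in $h$ and $\Sigma^*$,
$$
\frac1N\min_{\Gamma^*}\ell\ge\frac1N\ln|\Sigma|+q+\frac{\|h\|^2}{cc_0}-o_p(1)(1+\|h\|^2).
$$
On the other hand, at $b=\beta$, $\Sigma^*=\Sigma$ and $R=I-(1-N^{-1})UU'$, the value of (2.5) is $\ln|\Sigma|+Nq+o_p(N)$. The function (2.4) is continuous, and $\Sigma^*$ ranges over a compact set. So a minimizer exists w.p.a.1, and $\hat\beta-\beta=o_p(1)$.

From now on, put
$$
h=\hat\beta-\beta,\qquad A=A(h),\qquad B_i=A\hat\Sigma_i^{-1}A',\qquad \hat w_i=\hat\sigma_i^{-2}=(B_i)_{ee},\qquad H=\hat R^{1/2}.
$$

**Step 2: a preliminary rate.** Lemma A.3 applies to these $B_i$, with $M^\circ=\hat M$. It gives
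$$
\|\hat R-\hat M\|=O_p(N^{-1}),\qquad \|H-M\|=O_p(\|Z\|+N^{-1/2}).
$$
Thus $\rho:=\|H-M\|+\|h\|=o_p(1)$. By (2.6) and (A.3), w.p.a.1,
$$
\|\hat\Sigma_i^{-1}-\tilde B_i\|+\|B_i-\tilde B_i\|\le C\chi_i\rho\quad\text{for all }i. \tag{B.1}
$$
With (A.1), this gives $\hat\Omega=\Omega+o_p(1)$ and $\bar Q=Q+o_p(1)$.

Next, replace $B_i$ by $\tilde B_i$ in $\Phi$. By (B.1) and (A.2), the cost is $O_p(\theta\rho)$. The new summands are independent with bounded second moments, and Lemma A.2 gives their means. Therefore
$$
\Phi=T^{-3/2}a\,d'Q+o(\mu)+O_p(N^{-1/2})+O_p(\theta\rho). \tag{B.2}
$$
In particular, $\|Z\|=O_p(\mu+N^{-1/2})+o_p(\rho)$.

Since $\rho=o_p(1)$, Lemma A.4(c) applies with some $\varrho\to0$. The second equation in (2.6) becomes
$$
\{\Omega+o_p(1)\}h=G,\qquad G:=\frac1N\sum_i\hat w_iW_{ix}'\hat Ru_i. \tag{B.3}
$$
By Lemma A.3(b),
$$
G=G_1(\hat w)+G_2(\hat w,Z)+o_p(\|Z\|^2)+O_p(N^{-1}). \tag{B.4}
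$$
By (B.1) and (A.4), $G_1(\hat w)=O_p((NT)^{-1/2})+O_p(T^{-1/2}\rho)$. Also, $G_2(\hat w,Z)=o_p(\|Z\|)$. Combining these bounds gives $\rho=O_p(\mu+N^{-1/2})+o_p(\rho)$. Hence
$$
\rho=O_p(\mu+N^{-1/2}),\qquad Z=T^{-3/2}a\,d'+O_p(N^{-1/2})+o_p(\mu). \tag{B.5}
$$
Now apply Lemma A.4(a) with $\varrho=\mu+N^{-1/2}$ to obtain
$$
G_1(\hat w)=\mathcal S+o_p\big((NT)^{-1/2}+\mu^2+\|h\|\big). \tag{B.6}
$$

It remains to prove that
$$
G-G_1(\hat w)=T^{-3}\|a\|^2\delta+o_p\big((NT)^{-1/2}+\mu^2+\|h\|\big). \tag{B.7}
$$
Indeed, $\mathcal S=O_p((NT)^{-1/2})$ and $T^{-3}\|a\|^2\delta=O(\mu^2)$. So (B.3), (B.6) and (B.7) first give $h=O_p((NT)^{-1/2}+\mu^2)$, and then (2.7). For Gaussian errors, $\delta=0$ and $\mu=0$, which gives the second statement of the theorem.

Every subsequence has a further subsequence along which either $T/N\to0$ or $N/T$ is bounded. It therefore suffices to prove (B.7) in these two cases.

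**Step 3: the case $T/N\to0$.** Here $N^{-1}$ and $\mu N^{-1/2}$ are both $o((NT)^{-1/2})$. The $k$th coordinate of $G_2(\hat w,Z)$ is
$$
\operatorname{tr}\Big[Z'Z\frac1N\sum_i\hat w_i\bar\lambda_i\bar\gamma_{ik}'\Big]-\operatorname{tr}\Big[Z'\frac1N\sum_i\hat w_i\xi_i\bar\gamma_{ik}'\Big]-\operatorname{tr}\Big[Z'\frac1N\sum_i\hat w_i\nu_{ik}\bar\lambda_i'\Big].
$$
Use Lemma A.4(b) for the three averages and (B.5) for $Z$. Lemma A.2 gives $m_i=T^{-3/2}a\kappa_{ie}+o(\mu)$. We obtain
$$
G_2(\hat w,Z)=\frac{\|a\|^2}{T^3}\,\frac1N\sum_i\gamma_i'd\,(\sigma_i^{-2}\lambda_i'd-\kappa_{ie})+O_p(N^{-1}+\mu N^{-1/2})+o_p(\mu^2).
$$
With (B.4), this proves (B.7).

**Step 4: the case $N\le CT$.** Now the bias term is $o((NT)^{-1/2})$, but the terms of order $N^{-1}$ in (B.4) are not negligible one by one. We show that they cancel by working with $Nq\times Nq$ matrices. Put $B=\operatorname{diag}(B_i)$ and
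$$
\Xi=W'\hat RW-\eta'\eta,\qquad D=\eta'\eta-B^{-1},\qquad D_0=\eta'\eta-\Sigma,\qquad \epsilon=T^{-1/2}+N^{-1/2}\|B-\Sigma^{-1}\|.
$$
Let $\Xi_{ii}$ be the $i$th diagonal $q\times q$ block of $\Xi$. Then
$$
G-G_1(\hat w)=\frac1N\sum_i\hat w_i(\Xi_{ii})_{xe}. \tag{B.8}
$$

Let $s$ and $\tilde s$ be nonrandom unit vectors in $\mathbb R^{Nq}$. The variables $\sum_is_i'\varepsilon_{it}$ are i.i.d. over $t$ with bounded fourth moments. So, as in (A.1),
$$
E(s'D_0\tilde s)^2\le C/T. \tag{B.9}
$$
Thus $\|D_0\|=O_p(NT^{-1/2})$ and $\|D\|=O_p(N\epsilon)$. Since $N\le CT$, we also have $\|D\|_{\rm op}+\|D_0\|_{\rm op}=O_p(1)$. Hence $\|D\|_{\rm op}^2/N=O_p(\epsilon)$. Below, $O_p^*$ denotes a bound in the nuclear norm.

Let $Y=WB^{1/2}$, and let $P_Y$ be the projection on the $r$ leading right singular vectors of $Y$. The matrix $\hat U$ contains the corresponding left singular vectors, and $\omega_r>1$ w.p.a.1. The definition of $\hat R$ therefore gives the exact identity
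$$
Y'\hat RY=I+(I-P_Y)(Y'Y-I)(I-P_Y).
$$
Moreover,
$$
Y'Y-I=LL'+B^{1/2}DB^{1/2},\qquad L=B^{1/2}\bar\Gamma .
$$
Let $P_L$ be the projection on the columns of $L$. The nonzero eigenvalues of $LL'$ are of exact order $N$, so the Davis–Kahan inequality gives $\|P_Y-P_L\|_{\rm op}=O_p(\|D\|_{\rm op}/N)$. Replacing $P_Y$ by $P_L$ in the identity changes it by a matrix of bounded rank and of norm $O_p(\|D\|_{\rm op}^2/N)$. Multiplying on both sides by $B^{-1/2}$, we find
$$
\Xi=(I-\Pi)D(I-\Pi)'-D+O_p^*(\epsilon),\qquad \Pi=\bar\Gamma(\bar\Gamma'B\bar\Gamma)^{-1}\bar\Gamma'B .
$$

Let $\Pi_0=\Gamma(NQ)^{-1}\Gamma'\Sigma^{-1}$. The blocks $\Gamma_i$ are bounded, and $B$ and $\Sigma$ are block diagonal. Consequently,
$$
\|\bar\Gamma-\Gamma\|+\|B\bar\Gamma-\Sigma^{-1}\Gamma\|+\|\Gamma'\Sigma^{-1}(D-D_0)\|=O_p(\sqrt N\epsilon).
$$
It follows that $\Pi-\Pi_0$ and $\Pi_0(D-D_0)$ are $O_p^*(\epsilon)$. By (B.9), $\Pi_0D_0\Pi_0'=O_p^*(T^{-1/2})$. Therefore
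$$
\Xi=\Xi^0+O_p^*(\epsilon),\qquad \Xi^0=-\Pi_0D_0-D_0\Pi_0'. \tag{B.10}
$$
Each row of $\Pi_0$ has norm $O(N^{-1/2})$. Hence (B.9) gives
$$
E\sum_i\|\Xi_{ii}^0\|^2\le C/T, \tag{B.11}
$$
and so $\sum_i\|\Xi_{ii}\|^2=O_p(\epsilon^2)$.

By (2.6), $\hat\Sigma_i^{-1}=\Psi(A'(\eta_i'\eta_i+\Xi_{ii})A)$, while $\Sigma_i^{-1}=\Psi(\Sigma_i)$. Lemma A.1 yields
$$
\|B_i-\Sigma_i^{-1}\|\le C\big(\|h\|+\|\eta_i'\eta_i-\Sigma_i\|+\|\Xi_{ii}\|\big).
$$
Averaging the squares gives $\epsilon=O_p(T^{-1/2}+\|h\|+N^{-1/2}\epsilon)$. Thus $\epsilon=O_p(T^{-1/2}+\|h\|)$.

Finally, (B.10) gives
$$
\sum_i\hat w_i(\Xi_{ii})_{xe}=\sum_i\sigma_i^{-2}(\Xi^0_{ii})_{xe}+\sum_i(\hat w_i-\sigma_i^{-2})(\Xi_{ii}^0)_{xe}+O_p(\epsilon).
$$
The matrix $\Pi_0$ has rank $r$ and bounded norm. So each coordinate of the first sum on the right is a bounded combination of $2r$ bilinear forms of the type (B.9), and is $O_p(T^{-1/2})$. By (B.11) and the Cauchy–Schwarz inequality, the second sum is $O_p(\sqrt N\epsilon\,T^{-1/2})=O_p(\epsilon)$. From (B.8),
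$$
G-G_1(\hat w)=O_p\big(N^{-1}T^{-1/2}+N^{-1}\|h\|\big).
$$
This proves (B.7) and completes the proof. $\square$

**Remark B.1.** Up to rotation, the loadings that attain (2.4) are $\hat\Gamma_i=\operatorname{diag}((1-\omega_j^{-1})^{1/2})\hat U'W_iA$. Hence $\|\hat\Gamma_i\|\le C(\|\bar\Gamma_i\|+\|Z\|\chi_i)$ for all $i$, w.p.a.1. By (A.1),
$$
\max_i\|\bar\Gamma_i-\Gamma_i\|=O_p(N^{1/4}T^{-1/2}),\qquad \max_i\chi_i=O_p(N^{1/4}).
$$
If $N=o(T^2)$, these bounds and (B.5) show that $\max_i\|\hat\Gamma_i\|\le C$ w.p.a.1, as claimed in Section 2.3.

## Appendix C. Proofs for Sections 3 and 4

**Proof of Theorem 3.1.** In this model, (2.7) reads
$$
\hat\beta-\beta=\mathcal S-T^{-3}\|a\|^2+o_p\big((NT)^{-1/2}+\tau T^{-3}\big). \tag{C.1}
$$

(a) Before normalization, $\bar f=O(T^{-1})$, $M_{ff}\to2/3$ and $T^{-1}\sum_tf_t^4\to2/3$. Thus $T\tau\to3/2$. Also, $\sum_t(f_t-\bar f)^3=O(1)$, so $U'p=O(T^{-3/2})$. By (2.2), $T\|a\|^2\to1/2$. Both claims now follow from (C.1).

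(b) Choose $T_1\ge2$ and $T_k\ge T_{k-1}^2$ such that $N_{T_k}/T_k^5\to\infty$ and $N_{T_k}\ge T_k^5$. Put
$$
\epsilon_k=\max\big\{(T_k^5/N_{T_k})^{1/8},\ T_k^{-1/4}\big\},
$$
so that $\epsilon_k\le1$ and $\epsilon_k\to0$. Let $f_t=(-1)^t$, except that $f_{T_k}=(\epsilon_kT_k)^{1/2}$ for each $k$.

For $T_k\le T<T_{k+1}$, the exceptional values contribute at most $\epsilon_kT_k+2T_{k-1}=o(T)$ to $\sum_{t\le T}f_t^2$. Hence $\bar f\to0$ and $M_{ff}\to1$, and Assumption A holds.

At $T=T_k$ we have $p_T\sim\epsilon_k$ and
$$
\sum_{t<T}p_t^2\le CT^{-2}(T+T_{k-1}^2)=O(T^{-1}),\qquad |U'p|\le p_T^{3/2}+O(T^{-1/2}).
$$
Since $\epsilon_k^2\ge T^{-1/2}$, (2.2) gives $\|a\|^2\sim\tau\sim\epsilon_k^2$. Finally,
$$
\sqrt{NT}\,T^{-3}\epsilon_k^2\ge(N/T^5)^{1/4}\to\infty,
$$
and the claim follows from (C.1). $\square$

**Proof of Theorem 4.1.** Suppose that $T/N\to0$. We have $W(0)W(0)'=\sum_iW_iB_0W_i'$, where $B_0=A(-\beta)A(-\beta)'$ is fixed and positive definite. Apply Lemma A.3 with $B_i=B_0$ and $M^\circ=\check M$. The summands of $\Phi$ are independent with bounded second moments. Their mean is exactly zero:
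$$
E(\eta_iB_0\bar\Gamma_i')=T^{-1}\operatorname{tr}(B_0\Sigma_i)MU=0 .
$$
Hence $\|Z\|$ and $\|\check M-M\|$ are $O_p(N^{-1/2})$.

First take unit weights in Lemma A.3(b). This gives
$$
\frac1N\sum_iW_{ix}'\check Mu_i=O_p\big((NT)^{-1/2}+\theta N^{-1/2}\big)=O_p\big((NT)^{-1/2}\big).
$$
Also, $N^{-1}\sum_iW_{ix}'\check MW_{ix}=N^{-1}\sum_i\Sigma_{ix}+o_p(1)$. Therefore $\check\beta_0-\beta=O_p((NT)^{-1/2})$.

Next apply Lemma A.4 with $H=\check M$, $h=\check\beta_0-\beta$ and $\varrho=N^{-1/2}$. Part (a) gives $G_1(\check w)=\mathcal S+o_p((NT)^{-1/2})$. Part (b) and Lemma A.2 give
$$
G_2(\check w,Z)=O_p(N^{-1}+\mu N^{-1/2})=o_p\big((NT)^{-1/2}\big).
$$
By part (c) and Lemma A.3(b),
$$
\{\Omega+o_p(1)\}(\check\beta-\beta)=\mathcal S+o_p\big((NT)^{-1/2}\big),
$$
which is the first claim.

For $\tilde\beta$, split the sequence of sample sizes in two. Where $N>T^2$, use the claim just proved. Where $N\le T^2$, use Theorem 2.1, noting that $\tau T^{-3}=o((NT)^{-1/2})$ there. The limiting distribution follows from Lyapunov's theorem and $\hat\Omega-\Omega=o_p(1)$. $\square$
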